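\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Quantum Ising dynamics up to the Kesten--Stigum threshold]{Glauber dynamics for the quantum Ising model on a regular tree: sharp threshold and critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
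\maketitle

\begin{abstract}
We study the heat bath dynamics for the path integral representation of the quantum Ising model on the $b$-ary tree of depth $l$. Martinelli and Wouts proved fast mixing for the plus boundary condition, and for all boundary conditions in the uniqueness region. Let $\theta$ be the decay rate of the two-point function in the free state. We show that the spectral gap is bounded below, uniformly in $l$, in the boundary condition and in bounded longitudinal fields, if and only if $b\theta^2<1$. We also find the order of the worst-case relaxation and mixing times throughout the region $b\theta^2\le1$. At the threshold they are $l^2$ and $l^3$. These critical upper bounds are new for the classical Ising model as well, where they match the lower bounds of Ding, Lubetzky and Peres.

\medskip
\noindent\textit{AMS subject classification:} Primary: 60K35; Secondary: 82C10, 82C27.

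\noindent\textit{Keywords:} Quantum Ising model, Glauber dynamics, Kesten--Stigum threshold, critical slowdown, mixing time, spectral gap.
\end{abstract}

\section{Introduction}

The path integral representation turns the quantum Ising model in a transverse field into a classical system whose spins are $\pm1$-valued trajectories in imaginary time. A heat bath algorithm which resamples one trajectory at a time was used in \cite{KRSZ}, and a related dynamics was analysed at high temperature in \cite{CDP}. Martinelli and Wouts \cite{MW} studied the heat bath dynamics on the $b$-ary tree of depth $l$. They proved that the spectral gap is uniformly positive and the mixing time is $O(l)$ under a sufficient condition $\kappa\gamma b<1$, where $\kappa$ and $\gamma$ are two coefficients of disagreement propagation. They verified this condition for the plus boundary condition at all temperatures, and for all boundary conditions in the uniqueness region.

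For the classical model, with $\theta=\tanh\beta$, fast mixing extends well beyond the uniqueness threshold $b\theta=1$. It holds for all boundary conditions when $b\theta^2<1$, and fails for the free one when $b\theta^2>1$ \cite{BKMP,MSW}. At the Kesten--Stigum threshold $b\theta^2=1$, Ding, Lubetzky and Peres \cite{DLP} proved that the relaxation and mixing times are $O(l^{C})$ for some constant $C$ and every boundary condition. For the free boundary condition they proved lower bounds of order $l^2$ and $l^3$ respectively. To our knowledge the critical exponents have not been determined since.

Here we locate the dynamical transition of the quantum model and determine these exponents. We define $\theta$ as the decay rate of the two-point function in the free state, and put $\xi=(1-b\theta^2)^{-1}$. When $b\theta^2\le1$ we prove, for all boundary conditions and all bounded longitudinal fields, that
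\[
\Trel\le C\min(l,\xi)^2,\qquad \Tmix\le C\,l\min(l,\xi)^2 .
\]
Both bounds are attained, up to constants, at zero field with free boundary condition. When $b\theta^2>1$ both times are exponential in $l$ for that choice. The classical model is the case of zero transverse field, so the lower bounds of \cite{DLP} are sharp.

We do not use the cavity equation. Our starting point is the inequality of Ding, Song and Sun \cite{DSS}, by which covariances are largest at zero field. Bauerschmidt and Dagallier \cite{BD} used it to bound the logarithmic Sobolev constant of classical ferromagnets in terms of the norm of the two-point function. On the critical tree their bound is exponential in $l$, and most of our work concerns this point. We deduce from \cite{DSS} a bound on third cumulants. It implies that distant spins carry almost no information on a sum of single spin functions, once that sum is uncorrelated with each of them. The gain over the first order estimate is a power of the distance. This is enough to sum the errors in a decomposition over dyadic scales, without losing even a logarithm. We also use the comparison with erasure channels of \cite{PoW}, random pinning as in \cite{CE}, the test function of \cite{DLP}, and the monotonicity and censoring results of \cite{MW}.

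\tableofcontents

\section{The quantum Ising model}

\subsection{The path-integral representation}

Fix an inverse temperature $\beta>0$ and a transverse field $\lambda\ge0$. A spin is a c\`adl\`ag path $\sigma:[0,\beta]\to\{\pm1\}$, and $\Sigma$ is the set of spins. We write $\pm$ for the two constant paths and
\[
\sigma\bullet\sigma'=\int_0^\beta\sigma(s)\sigma'(s)\,\dd s,\qquad S(\sigma)=\sigma\bullet1,\qquad S_x=S(\sigma_x).
\]
Let $\varphi$ be the law of the path which starts from a uniform sign and flips at rate $\lambda$, either unconditioned or conditioned on $\sigma(0)=\sigma(\beta)$. Everything below holds for both choices. On a finite graph $G=(V,E)$ with longitudinal fields $h_x\in L^1[0,\beta]$, the Gibbs measure is
\begin{equation}\label{gibbs}
\mu_{G,h}(\dd\sigma)=\frac1Z\exp\Big(\sum_{xy\in E}\sigma_x\bullet\sigma_y+\sum_{x\in V}h_x\bullet\sigma_x\Big)\prod_{x\in V}\varphi(\dd\sigma_x).
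\end{equation}
For fields constant in time it represents the thermal state of the Hamiltonian $-\sum\sigma^z_i\sigma^z_j-\sum h_i\sigma_i^z-\lambda\sum\sigma^x_i$; see \cite[Section 2]{MW}. For $\lambda=0$ it is the classical Ising measure. We write $\langle\cdot\rangle_G$ for the expectation at $h=0$.

Spins are ordered pointwise, and $\osc f=\sup f-\inf f$. For an increasing $f:\Sigma\to\mathbf R$ we have $\osc f=f(+)-f(-)$.

\begin{proposition}[{\cite[Theorem 3.2 and Corollary 4.4]{MW}}]\label{prop:mono}
The measure $\mu_{G,h}$ increases stochastically with $h$. If $G$ is a single site, $h\le h'$ and $f$ is increasing, then
\[
\mu_{G,h'}(f)-\mu_{G,h}(f)\ge c\,\osc(f)\,\|h'-h\|_1,
\]
where $c>0$ depends only on an upper bound for $\beta,\lambda,\|h\|_1,\|h'\|_1$.
\end{proposition}

The uniformity in $\beta$ follows by rescaling time to $[0,1]$.

\subsection{Correlation inequalities}\label{sec:ineq}

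For $\lambda>0$, replace each path by the step function $s\mapsto\sigma(\beta\lfloor Ns/\beta\rfloor/N)$, both in the exponent of \eqref{gibbs} and in the observables. Under $\varphi$ the values $\sigma(j\beta/N)$ form a ferromagnetic Ising chain or ring. We therefore obtain a finite Ising ferromagnet, in which $S_x$ is a positive combination of spins. By dominated convergence its moments converge to those of \eqref{gibbs} as $N\to\infty$.

We write $\mu(X;Y;Z)$ for the third cumulant, that is, the expectation of the product of the three centered variables.

\begin{proposition}\label{prop:ineq}
The correlation $\langle S_xS_y\rangle_G$ increases with $G$. For $\mu=\mu_{G,h}$ with arbitrary $h$, and any $v\in\mathbf R^V$,
\begin{gather}
0\le\Cov_\mu(S_x,S_y)\le\langle S_xS_y\rangle_G,\label{dss}\\
\mu\Big(S_x;S_y;\sum_pv_pS_p\Big)^2\le\langle S_xS_y\rangle_G^2\sum_{p,q}|v_p||v_q|\langle S_pS_q\rangle_G.\label{third}
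\end{gather}
\end{proposition}

\begin{proof}
It is enough to treat the finite ferromagnet. The first claim is Griffiths' inequality, and the lower bound in \eqref{dss} is the FKG inequality. The upper bound follows from \cite[Corollary 1.3]{DSS}: in a finite ferromagnet with fields of arbitrary signs, the covariance of two spins is at most their correlation at zero field.

For \eqref{third}, add $sv_p$ to the field at each $p$. Let $Z(s)$ be the partition function and $f(s)$ the covariance of $S_x$ and $S_y$. Put $f^*=\langle S_xS_y\rangle_G$, and let $W$ be the double sum in \eqref{third}. As in \cite{Leb}, take two independent copies and set $u=(\sigma+\sigma')/2$, $u'=(\sigma-\sigma')/2$. Given $u$, the variable $u'$ is a zero field ferromagnet on the set where $u$ vanishes. The first Griffiths inequality then gives
\[
Z(s)^2f(s)=\sum_uw(u)\exp\Big(2s\sum_pv_pS_p(u)\Big),\qquad w(u)\ge0 .
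\]
So either $f\equiv0$, or $\log f+2\log Z$ is convex. By \eqref{dss}, $(\log Z)''\le W$ and $f\le f^*$. Hence, for all real $s$,
\[
\log f(0)+s\frac{f'(0)}{f(0)}-Ws^2\le\log f(s)\le\log f^* .
\]
Optimizing in $s$ yields $f'(0)^2\le4Wf(0)^2\log(f^*/f(0))\le W(f^*)^2$. Since $f'(0)$ is the cumulant in \eqref{third}, the proof is complete.
\end{proof}

\section{Glauber dynamics for the quantum Ising model}

Let $\mu=\mu_{G,h}$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. For $B\subset V$ we denote by $\mu_B$ the conditional expectation given the spins outside $B$. The dynamics has generator $\sum_x(\mu_x-I)$ and semigroup $P_t$, so each site is resampled at rate one. Set
\[
\cE_B(f)=\sum_{x\in B}\|f-\mu_xf\|^2,\qquad\cE=\cE_V .
\]
The relaxation time $\Trel$ is the inverse of the spectral gap, that is, the best constant in $\Var f\le\Trel\,\cE(f)$. With $P_t^\eta$ the law at time $t$ started from $\eta$, the mixing time is
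\[
\Tmix=\inf\big\{t:\|P_t^\eta-P_t^{\eta'}\|_{\mathrm{TV}}\le e^{-1}\text{ for all }\eta,\eta'\big\}.
\]
Submultiplicativity and the spectral theorem give $\Trel\le\Tmix$.

We use two results of \cite{MW}. Their proofs rely only on single site properties, which are established there for both choices of $\varphi$.

\emph{Monotonicity} \cite[Proposition 4.3]{MW}. The law $P_t^\eta$ increases stochastically with $\eta$ and with $h$.

\emph{Censoring} \cite[Proposition 4.6]{MW}, which extends the inequality of Peres and Winkler \cite{PeW}. Start from the all plus configuration, and suppress the updates of a fixed set of sites during a fixed time interval. This can only increase the variance, under $\mu$, of the density of the law at any later time.

\section{Ising model on regular trees}

\subsection{Notation and main results}

Let $\T$ be the infinite rooted tree in which each vertex has $b\ge2$ children, let $d$ be its distance, and let $\T_l$ be the set of vertices of depth at most $l$. We fix $M<\infty$ and assume
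\[
1/M\le\beta\le M,\qquad\lambda\le M,\qquad\|h_x\|_1\le M\quad\text{for all }x .
\]
Constants $c,C>0$ depend only on $b$ and $M$, and may change from line to line. We write $X\asymp Y$ for $cY\le X\le CY$.

Let $A\subset\T$ be finite and connected. A boundary condition $\tau$ assigns to each $y\notin A$ an element $\tau_y\in\Sigma\cup\{0\}$, which is added to the field at the neighbors of $y$. The free boundary condition is $\tau=0$. We call the resulting Gibbs measures \emph{admissible}.

The top vertex of $A$ is $r$, and $|z|=d(r,z)$. We write $z^-$ for the parent of $z$, and $T_z$ for the set formed by $z$ and its descendants in $A$. The $k$-th level is $A_k=\{z\in A:|z|=k\}$. The $\sigma$-algebras $\cF_k$ and $\cG_k$ are generated by the spins with $|z|\le k$ and $|z|\ge k$ respectively, and $\cF_{-1}$ is trivial.

\begin{definition}
For a vertex $z$ of depth $n$ in $\T$, let
\[
\Gamma_n=\lim_{l\to\infty}\langle S_rS_z\rangle_{\T_l},\qquad\theta=\theta(\beta,\lambda,b)=\lim_{n\to\infty}\Gamma_n^{1/n}.
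\]
When $b\theta^2\le1$ we put $\xi=(1-b\theta^2)^{-1}\in[1,\infty]$.
\end{definition}

The first limit exists by monotonicity, and the second by Lemma \ref{lem:infl} below. For $\lambda=0$ we have $\theta=\tanh\beta$.

\begin{theorem}[Decay of correlations]\label{thm:decay}
Assume $b\theta^2\le1$. For every admissible $\mu$, all $k\ge0$, $n\ge1$ and every $F\in L^2(\cF_k)$,
\[
\Var\big(\mu(F\mid\cG_{k+n})\big)\le C\,\frac{k+1}{n}\,(b\theta^2)^{n/2}\,\Var F .
\]
\end{theorem}

\begin{theorem}[Relaxation and mixing times]\label{thm:mix}
Consider the dynamics on $\T_l$, $l\ge1$.
\begin{enumerate}
\item If $b\theta^2\le1$, then for all $h$ and $\tau$,
\[
\Trel\le C\min(l,\xi)^2,\qquad\Tmix\le C\,l\min(l,\xi)^2 .
\]
For $h=0$ and $\tau=0$ the reverse inequalities hold, with $c$ in place of $C$.
\item If $b\theta^2>1$, then $\Trel\le\Tmix\le e^{Cl}$ for all $h$ and $\tau$. For $h=0$ and $\tau=0$,
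\[
\liminf_{l\to\infty}\frac1l\log\Trel\ge\log(b\theta^2)>0 .
\]
\end{enumerate}
\end{theorem}

All three regimes $b\theta^2<1$, $b\theta^2=1$ and $b\theta^2>1$ occur in the quantum model.

\begin{proposition}\label{prop:phase}
Along each curve $\beta\lambda=\mathrm{const}\ge0$, the rate $\theta$ is a strictly increasing and left-continuous function of $\beta$. It equals $b^{-1/2}$ at exactly one point.
\end{proposition}

\begin{remark}
At zero field the uniqueness region is contained in $\{\theta\le1/b\}$, by \cite[Theorem 5.3]{MW}. Theorem \ref{thm:mix} thus covers in addition the range $1/b<\theta\le b^{-1/2}$, which is nonempty on each of the above curves. For $\lambda=0$, estimates of the type of Theorem \ref{thm:decay} are in \cite{PP,DLP}. When $b\theta^2>1$ we do not determine the exact exponential rate. In that regime the results of \cite{MW} for the plus boundary condition, and for fields which restore uniqueness, are complementary to ours.
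\end{remark}

\subsection{Conditional spin distributions}

Let $\mu$ be admissible. The law of one spin, given any family of other spins, has a density between $c$ and $C$ with respect to $\varphi$. We use this fact and the Markov property without further mention. For a function $f$ on $\Sigma$, $|f|_p$ is its norm in $L^p(\varphi)$.

For $x,z\in A$ put $K_{xz}f(\eta)=\mu(f(\sigma_z)\mid\sigma_x=\eta)$. Treating $\eta$ as a boundary condition defines this for every $\eta\in\Sigma$. If $y$ lies on the geodesic $[x,z]$, then $K_{xz}=K_{xy}K_{yz}$.

Write $f\preceq f'$ if $f'-f$ is increasing. The kernels $K_{xz}$ preserve this relation, by Proposition \ref{prop:mono}. Note also that $-f'\preceq f\preceq f'$ implies $\osc f\le\osc f'$.

\begin{lemma}\label{lem:step}
If $x,y\in A$ are neighbors, then $\pm K_{xy}f\preceq C|f|_1S$. If $f$ is increasing, then
\[
c\osc(f)S\preceq K_{xy}f\preceq C\osc(f)S .
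\]
Moreover, $\Cov(S_x,f(\sigma_x))\asymp\osc f$ for every $x\in A$ and every increasing $f$.
\end{lemma}

\begin{proof}
We have $K_{xy}f(\eta)=\nu(fe^{\eta\bullet\sigma})/\nu(e^{\eta\bullet\sigma})$ for a probability measure $\nu\le C\varphi$. Therefore $|K_{xy}f(\eta')-K_{xy}f(\eta)|\le C|f|_1\|\eta'-\eta\|_1$. For $\eta\le\eta'$ the last norm equals $S(\eta')-S(\eta)$. This gives the upper bounds, after subtracting a constant from $f$ if necessary.

Now let $\mu'$ be obtained from $\mu$ by raising the field at $y$ by a bounded function $u\ge0$, and let $f=f(\sigma_y)$ be increasing. Then $\mu'_yf$ is increasing, so Proposition \ref{prop:mono} gives
\[
\mu'(f)-\mu(f)\ge\mu(\mu'_yf-\mu_yf)\ge c\osc(f)\|u\|_1 .
\]
Applied to the component of $y$ in $A\setminus\{x\}$, with $u=\eta'-\eta$, this is the lower bound on $K_{xy}f$. Taking $u$ constant and letting it tend to zero gives the lower bound on the covariance.
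\end{proof}

Put $\psi_{xz}=K_{xz}S$ and $I(x,z)=\osc\psi_{xz}$.

\begin{lemma}\label{lem:infl}
For $x,z\in A$ and $y\in[x,z]$,
\begin{equation}\label{mult}
I(x,z)\asymp\Cov(S_x,S_z),\qquad I(x,z)\asymp I(x,y)I(y,z).
\end{equation}
The limit $\theta$ exists, $\theta\ge c$, and
\begin{equation}\label{free}
\lim_{l\to\infty}\langle S_xS_z\rangle_{\T_l}\asymp\theta^{d(x,z)} .
\end{equation}
Moreover $I(x,z)\le C\theta^{d(x,z)}$, and for $x\ne z$,
\begin{equation}\label{infl}
\osc K_{xz}f\le C\,I(x,z)|f|_1\le C\theta^{d(x,z)}|f|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:step} to the first edge of $[y,z]$ gives
\begin{equation}\label{sandwich}
cI(y,z)S\preceq\psi_{yz}\preceq CI(y,z)S ,
\end{equation}
which is also trivially true for $y=z$. Apply $K_{xy}$ and take oscillations to get the second part of \eqref{mult}. The first part is the covariance bound of Lemma \ref{lem:step} with $f=\psi_{xz}$.

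If $z'$ is the neighbor of $z$ on $[x,z]$, then $\pm K_{xz}f\preceq C|f|_1\psi_{xz'}$ and $I(z',z)\asymp1$. This proves the first inequality in \eqref{infl}.

When $z$ is a descendant of $x$, the quantity $I(x,z)$ depends only on the model below $x$. Hence, by \eqref{mult}, the limit in \eqref{free} is comparable to $\Gamma_{d(x,z)}$ in this case, and $\Gamma_{n+m}\asymp\Gamma_n\Gamma_m$. Fekete's lemma, applied in both directions, shows that $\theta$ exists and $\Gamma_n\asymp\theta^n$. In particular $\theta\asymp\Gamma_1\ge c$. For general $x,z$, use \eqref{mult} at their last common ancestor. Finally, by Proposition \ref{prop:ineq},
\[
I(x,z)\le C\Cov(S_x,S_z)\le C\langle S_xS_z\rangle_A\le C\theta^{d(x,z)}.\qedhere
\]
\end{proof}

The next lemma says that a long product of kernels has almost rank one, modulo constants. The proof is Birkhoff's contraction argument \cite{Bi}.

\begin{lemma}\label{lem:rank}
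There is $\rho=\rho(b,M)<1$ with the following property. If $q\in[a,v]$, $q\ne a$ and $|f|_1\le1$, then for some $\alpha$ with $|\alpha|\le C\theta^{d(q,v)}$,
\[
\osc\big(K_{av}f-\alpha\psi_{aq}\big)\le C\rho^{d(a,q)}\theta^{d(a,v)} .
\]
\end{lemma}

\begin{proof}
By \eqref{infl} we may replace $f$ by $K_{qv}f$ minus a constant, and so assume $v=q$. Let $q=x_0,x_1,\dots,x_n=a$ be the geodesic, and put $f_k=K_{x_kq}f$, $s_k=\psi_{x_kq}$. Lemma \ref{lem:step} gives $\pm f_1\preceq Cs_1$.

Suppose that $\alpha s_k\preceq f_k\preceq\alpha's_k$. The functions $u=f_k-\alpha s_k$ and $u'=\alpha's_k-f_k$ are increasing, and $\osc u+\osc u'=(\alpha'-\alpha)\osc s_k$. By Lemma \ref{lem:step},
\[
K_{x_{k+1}x_k}u\succeq c\osc(u)S\succeq c'\,\frac{\osc u}{\osc s_k}\,s_{k+1},
\]
and likewise for $u'$. So $f_{k+1}$ is enclosed between multiples of $s_{k+1}$, with a subinterval of $[\alpha,\alpha']$ that is shorter by the factor $\rho=1-c'$. We end with $0\preceq f_n-\alpha s_n\preceq C\rho^ns_n$ for some $|\alpha|\le C$, and $\osc s_n\le C\theta^n$.
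\end{proof}

\subsection{Additive functions}

For the rest of this section we assume $\theta\le\theta_*:=b^{-1/2}$.

An \emph{innovation} at $z$ is a function $\zeta_z=u_z(\sigma_z)-\mu(u_z(\sigma_z)\mid\cF_{|z|-1})$ with $u_z\in L^2(\varphi)$. It depends only on $\sigma_z$ and $\sigma_{z^-}$, and has mean zero given the spins outside $T_z$. Innovations at different sites are therefore orthogonal. Also $\|\zeta_z\|^2\asymp\Var u_z$.

A function $F=\sum_zf_z(\sigma_z)$ with $f_z\in L^2(\varphi)$ is called \emph{additive}. It has the decomposition
\begin{equation}\label{innov}
F-\mu(F)=\sum_z\zeta_z,\qquad u_z=\sum_{y\in T_z}K_{zy}f_y ,
\end{equation}
because $f_z=u_z-\sum_{y:y^-=z}K_{zy}u_y$.

\begin{lemma}\label{lem:add}
If $G=\sum_{w\in A_m}\phi_w(\sigma_w)$, then
\begin{equation}\label{linroot}
\Var\big(\mu(G\mid\sigma_r)\big)\le\frac{C}{m+1}\Var G .
\end{equation}
If $k\le m$ and $F\in L^2(\cF_k)$, then
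\begin{equation}\label{lintop}
\sum_{w\in A_m}\Var\big(\mu(F\mid\sigma_w)\big)\le C(k+1)(b\theta^2)^{m-k}\Var F .
\end{equation}
\end{lemma}

\begin{proof}
Decompose $G$ as in \eqref{innov}, and put $e_j=\sum_{z\in A_j}\Var u_z$. For $z\in A_j$ and $j\le j'\le m$ we have $u_z=\sum_{y\in T_z\cap A_{j'}}K_{zy}u_y$. By \eqref{infl} and the Cauchy--Schwarz inequality, $e_j\le C(b\theta^2)^{j'-j}e_{j'}$. Moreover, $\Var(\mu(G\mid\cF_k))\asymp e_0+\dots+e_k$ for $k\le m$. This gives \eqref{linroot}, and also
\[
\Var\big(\mu(G\mid\cF_k)\big)\le C(k+1)(b\theta^2)^{m-k}\sum_w\Var\phi_w .
\]
Now take $\phi_w=\mu(F\mid\sigma_w)$. Then $\sum_w\Var\phi_w=\Cov(F,\mu(G\mid\cF_k))$, and \eqref{lintop} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Third cumulants}

For distinct $w,w'\in A_m$ let
\[
\Lambda_{ww'}(F)=\sup_{|\phi|_1,|\phi'|_1\le1}\big|\mu\big(F;\phi(\sigma_w);\phi'(\sigma_{w'})\big)\big| .
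\]
The estimate \eqref{infl} alone would give the next bound with $m$ in place of $\log(2m)$. The improvement comes from \eqref{third}, and it is what produces the sharp exponent.

\begin{proposition}\label{prop:cum}
Let $m\ge1$ and $F=g(\sigma_r)+F'$, where $F'$ is an additive function of the levels below $m$, that is, of the spins with $|z|<m$. Then
\[
\sum_{w\ne w'\in A_m}\Lambda_{ww'}(F)^2\le C\log(2m)\big(\Var g+m\Var F'\big).
\]
\end{proposition}

\begin{proof}
By \eqref{innov} and the Cauchy--Schwarz inequality over the levels, it is enough to show that
\begin{equation}\label{onelevel}
\sum_{w\ne w'}\Lambda_{ww'}\Big(\sum_{z\in A_j}\zeta_z\Big)^2\le C\log(2m)\sum_{z\in A_j}\|\zeta_z\|^2\qquad(j<m).
\end{equation}
Put $n=m-j$, and let a bar denote centering. In the cumulant $\sum_z\mu(\zeta_z\bar\phi\bar\phi')$, only the ancestors of $w$ and $w'$ contribute.

\emph{Different ancestors.} If $w\in T_z$ and $w'\notin T_z$, then \eqref{infl} gives
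\[
|\mu(\zeta_z\bar\phi\bar\phi')|=\big|\mu\big(\zeta_z\cdot K_{zw}\bar\phi\cdot K_{z^-w'}\bar\phi'\big)\big|\le C\|\zeta_z\|\,\theta_*^{d(w,w')} .
\]
For fixed $z$, the sum of $\theta_*^{2d(w,w')}$ over these pairs is at most $b^n\sum_{i>n}b^i\theta_*^{4i}\le1$. This agrees with \eqref{onelevel}.

\emph{Same ancestor.} If $w,w'\in T_z$, we may replace $\zeta_z$ by $\mu(\zeta_z\mid\sigma_z)$. By homogeneity it suffices to prove that $\sum_{w\ne w'\in T_z}\Lambda_{ww'}(u)^2\le C\log(2m)$ for a centered $u=u(\sigma_z)$ with $\|u\|\le1$.

Let $a$ be the last common ancestor of $w$ and $w'$, and let $i=d(z,a)$. Then
\begin{equation}\label{tripod}
\mu(u;\phi;\phi')=\mu\big(K_{az}u\cdot K_{aw}\bar\phi\cdot K_{aw'}\bar\phi'\big).
\end{equation}
By \eqref{infl} this is at most $C\theta_*^{2n-i}$ in absolute value. There are at most $b^{2n-i}$ pairs with a given $i$, so each value of $i$ contributes at most $C$. Fix an integer $D\ge1$. We keep this bound for $i\le D$ and for $i\ge n-D$, at a total cost $CD$.

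For $D<i<n-D$, let $q$ be the vertex of $[a,w']$ at distance $D$ from $a$. By Lemma \ref{lem:rank}, the three factors in \eqref{tripod} can be replaced by multiples of $\bar\psi_{az}$, $\bar\psi_{aw}$ and $\bar\psi_{aq}$. The coefficients are bounded by $C$, $C$ and $C\theta_*^{n-i-D}$. We obtain
\[
\Lambda_{ww'}(u)\le C\theta_*^{n-i-D}\,|\mu(S_z;S_w;S_q)|+C\rho^D\theta_*^{2n-i} .
\]
Each $q$ has at most $b^{n-i-D}$ descendants $w'\in A_m$. These pairs therefore contribute at most
\begin{equation}\label{middle}
C\sum_w\sum_{q\in Q_w}\mu(S_z;S_w;S_q)^2+Cn\rho^{2D},
\end{equation}
where $Q_w$ is the set of vertices $q$ which occur for the given $w$.

Every $q\in Q_w$ hangs at distance $D$ below a base point on $[z,w]$. For fixed $q$, the sum of $\theta_*^{d(q,q')}$ over the $q'\in Q_w$ with the same base point is at most $\sum_{k\le D}b^k\theta_*^{2k}=D+1$. The sum over the other $q'$ is at most $2\sum_{k\ge1}b^D\theta_*^{2D+k}\le C$. By \eqref{free}, the matrix $(\langle S_qS_{q'}\rangle_A)_{q,q'\in Q_w}$ thus has norm at most $CD$.

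Apply \eqref{third} with $v_q=\mu(S_z;S_w;S_q)$ for $q\in Q_w$, and $v=0$ elsewhere. This gives
\[
\sum_{q\in Q_w}\mu(S_z;S_w;S_q)^2\le CD\,\theta_*^{2n} .
\]
There are at most $b^n$ vertices $w$, so \eqref{middle} is at most $C(D+n\rho^{2D})$. We conclude by taking $D$ to be a large multiple of $\log(2m)$, rounded up.
\end{proof}

\subsection{Comparison with erasures}

Define the reconstruction coefficient
\[
\varepsilon_n=\sup_{\mu,\,g}\frac{\Var(\mu(g(\sigma_r)\mid\cG_n))}{\Var g(\sigma_r)} ,
\]
where $\mu$ ranges over all admissible measures. It is the largest squared maximal correlation between $\sigma_r$ and $\cG_n$, and it is nonincreasing in $n$.

Fix $m\ge1$. Let $U_t\subset A_m$ contain each vertex independently with probability $t$, and let $Y_t=(U_t,\sigma_{U_t})$. We write $\mu_t=\mu(\cdot\mid Y_t)$, with variance $\Var_t$ and covariance $\Cov_t$, and $\E$ for the average over $Y_t$. On the component of $r$ in $A\setminus U_t$, the measure $\mu_t$ is admissible. For any function $\Phi$ of subsets of $A_m$,
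\begin{equation}\label{russo}
\frac{\dd}{\dd t}\E\Phi(U_t)=\frac1{1-t}\,\E\sum_{w\in A_m\setminus U_t}\big(\Phi(U_t\cup\{w\})-\Phi(U_t)\big).
\end{equation}
For $F\in L^2(\cF_m)$ put $V(t)=\E(\mu_t(F)-\mu(F))^2$. Then $V(0)=0$, and by \eqref{russo},
\begin{equation}\label{Vprime}
V'(t)=\frac1{1-t}\,\E\sum_{w\in A_m\setminus U_t}\Var_t\big(\mu_t(F\mid\sigma_w)\big).
\end{equation}
The next lemma is a variance version of \cite[Section 6]{PoW}.

\begin{lemma}\label{lem:erase}
For each $n\ge1$ there is $t_n\le\min(C\varepsilon_n,1-c)$ such that
\[
\Var\big(\mu(F\mid\cG_{m+n})\big)\le V(t_n)
\]
for all admissible $\mu$, all $m\ge1$ and all $F\in L^2(\cF_m)$.
\end{lemma}

\begin{proof}
For $w\in A_m$ let $D_w$ be the family of spins of $T_w$ at distance at least $n$ from $w$. These families generate $\cG_{m+n}$. We replace them, one at a time, by the observation which reveals $\sigma_w$ with probability $t$.

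Fix $w$, let $O$ be the current observations at the other vertices of $A_m$, and put $\phi=\E(F\mid O,\sigma_w)$. Given $\sigma_w$, the family $D_w$ is independent of $(F,O)$. Adding $D_w$ to $O$ thus increases the variance of the conditional expectation of $F$ by
\[
\E\Var\big(\E(\phi\mid O,D_w)\mid O\big).
\]
Adding the erased observation instead increases it by exactly $t\,\E\Var(\phi\mid O)$. It therefore suffices to bound the squared maximal correlation of $\sigma_w$ and $D_w$, given $O$, by $\min(C\varepsilon_n,1-c)$.

Given $O$, the law of $(\sigma_w,D_w)$ has a density between $c$ and $C$ with respect to its law under the admissible measure on $T_w$ with the parent removed. The conditional law of $D_w$ given $\sigma_w$ is the same in both cases. So the ratio $\Var(\E(G\mid\sigma_w))/\Var G$, for $G=G(D_w)$, is at most $C\varepsilon_n$. The bound $1-c$ holds because $\Var(\phi\mid O,D_w)\ge c\Var(\phi\mid O)$.
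\end{proof}

\section{Proof of the main Theorems}

\subsection{Proof of Theorem \ref{thm:decay}}

We first show that
\begin{equation}\label{epsn}
\varepsilon_n\le C/n .
\end{equation}
Take $F=g(\sigma_r)$ centered with variance one, $m=n$, and $G=\theta_*^n\sum_{w\in A_n}S_w$. Lemma \ref{lem:infl}, applied to $\mu_t$, gives
\[
\Var_t\big(\mu_t(F\mid\sigma_w)\big)\le C\Cov_t(S_r,S_w)^2\le C\theta_*^n\Cov_t(S_r,S_w).
\]
By \eqref{Vprime} and \eqref{linroot}, for $t\le t_n$,
\[
V'(t)\le C\,\E\Cov_t(S_r,G)\le C\big(\E\Var_tG/n\big)^{1/2} .
\]
The estimator $t^{-1}\theta_*^n\sum_{w\in U_t}S_w$ of $G$ is a function of $Y_t$, with mean square error at most $\beta^2/t$. Hence $\E\Var_tG\le\beta^2/t$, and $V(t)\le C\sqrt{t/n}$. Lemma \ref{lem:erase} now yields $\varepsilon_{2n}\le C\sqrt{\varepsilon_n/n}$, that is,
\[
2n\,\varepsilon_{2n}\le C\sqrt{n\varepsilon_n} .
\]
So $n\varepsilon_n$ is bounded along the powers of two, and \eqref{epsn} follows by monotonicity.

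Now let $F\in L^2(\cF_k)$. The case $n=1$ is trivial since $\theta\ge c$. For $n\ge2$ take $m=k+\lceil n/2\rceil$. By \eqref{Vprime}, by \eqref{lintop} for $\mu_t$, and since $\E\Var_tF\le\Var F$,
\[
V'(t)\le C(k+1)(b\theta^2)^{n/2}\Var F\qquad(t\le1-c).
\]
Integrate up to $t_{\lfloor n/2\rfloor}\le C/n$ and apply Lemma \ref{lem:erase}.\qed

\subsection{A second order estimate}

We still assume $b\theta^2\le1$.

\begin{proposition}\label{prop:second}
Let $1\le m\le6L$, and let $F=g(\sigma_r)+F'$ be as in Proposition \ref{prop:cum}. Then
\[
\Var\big(\mu(F\mid\cG_{m+L})\big)\le\frac{C\log(2L)}{L^2}\big(\Var g+L\Var F'\big)+\frac CL\sum_{w\in A_m}\Var\big(\mu(F\mid\sigma_w)\big).
\]
\end{proposition}

\begin{proof}
For $w\in A_m\setminus U_t$, let $q_w$ be the density with respect to $\varphi$ of the functional $\phi\mapsto\Cov_t(F,\phi(\sigma_w))$. Then $|q_w|_2^2\asymp\Var_t(\mu_t(F\mid\sigma_w))$. Put
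\[
N(t)=\E\sum_{w\in A_m\setminus U_t}|q_w|_2^2 .
\]
By \eqref{Vprime}, $V'(t)\le CN(t)$ for $t\le t_L$.

We differentiate $N$ using \eqref{russo}. Revealing a further vertex $w'$ removes the term $|q_{w'}|_2^2$, which only helps. For $w\ne w'$ it changes $q_w$ into $q_w+J_1-J_2$, where $J_1$ and $J_2$ are the densities of
\[
\phi\mapsto\mu_t(\bar F\bar\phi\mid\sigma_{w'})-\mu_t(\bar F\bar\phi)
\qquad\text{and}\qquad
\phi\mapsto\mu_t(\bar F\mid\sigma_{w'})\,\mu_t(\bar\phi\mid\sigma_{w'}) .
\]
Here $\phi=\phi(\sigma_w)$, and bars denote centering under $\mu_t$.

The term $J_1$ has mean zero over $\sigma_{w'}$. Testing it against $\phi(\sigma_w)$ and $\phi'(\sigma_{w'})$ gives the third cumulant $\mu_t(F;\phi;\phi')$. Hence $|J_1|\le C\Lambda_{ww'}$ almost everywhere, where $\Lambda_{ww'}=\Lambda_{ww'}(F)$ is computed under $\mu_t$. By \eqref{infl},
\[
|J_2|_\infty\le C\theta_*^{d(w,w')}\,|\mu_t(\bar F\mid\sigma_{w'})| .
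\]
The mean increment of $|q_w|_2^2$ is therefore at most
\[
C\Big(\theta_*^{d(w,w')}|q_w|_2|q_{w'}|_2+\theta_*^{2d(w,w')}|q_{w'}|_2^2+\Lambda_{ww'}^2\Big).
\]
The matrix $(\theta_*^{d(w,w')})_{w,w'\in A_m}$ has row sums at most $m+1$. Using Proposition \ref{prop:cum} for $\mu_t$, and $\E\Var_t\le\Var$, we get
\[
N'(t)\le CL\,N(t)+C\log(2L)\big(\Var g+L\Var F'\big)\qquad(t\le t_L).
\]
By \eqref{epsn}, $t_L\le C/L$. Gronwall's lemma then gives, for $t\le t_L$,
\[
N(t)\le CN(0)+\frac{C\log(2L)}L\big(\Var g+L\Var F'\big).
\]
Integrate $V'\le CN$ over $[0,t_L]$ and apply Lemma \ref{lem:erase}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}: upper bounds}

Let $R(l)$ be the supremum of $\Trel$ over the admissible measures on trees with at most $l$ levels. Let $H(l)$ be the best constant such that, for all these measures and all $f$,
\[
\Var\big(\mu(f\mid\sigma_r)\big)\le H(l)\,\cE(f) .
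\]
The Poincar\'e inequality tensorizes over independent subtrees. So if $B$ consists of at most $k$ consecutive levels, then
\begin{equation}\label{slab}
\|f-\mu_Bf\|^2\le R(k)\,\cE_B(f).
\end{equation}
Conditioning on $\sigma_r$ gives $R(l)\le H(l)+R(l-1)$, whence
\begin{equation}\label{RH}
R(l)\le lH(l).
\end{equation}
Deleting the interaction terms and the field at $r$ changes the measure by a density between $c$ and $C$. It therefore changes $\Trel$ by at most a constant factor. This gives $R(l)\le C\max(1,R(l-1))$, and so, for every value of $\theta$,
\begin{equation}\label{crude}
R(l)\le e^{Cl}.
\end{equation}

\subsubsection{Spectral gap: the bound $Cl^2$}

Assume $b\theta^2\le1$. Let $A$ have at most $l$ levels, and let $g=g(\sigma_r)$ be centered with $\|g\|=1$. To bound $H(l)$ we write $g$ as a sum of functions, each of which has conditional mean zero given the spins outside a slab.

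\emph{Step 1: moving $g$ down the tree.} Put $g_z=\mu(g\mid\sigma_z)$, so that $\|g_z\|\le C\theta_*^{|z|}$ by \eqref{infl}. For $z\ne r$, the operator $I-K_{zz^-}K_{z^-z}$ is self-adjoint on centered functions of $\sigma_z$. Its quadratic form is $\mu(\Var(u\mid\sigma_{z^-}))\ge c\|u\|^2$, so it has a bounded inverse. Thus there is an innovation $\zeta_z$ with
\[
\mu(\zeta_z\mid\sigma_z)=g_z,\qquad\|\zeta_z\|\le C\theta_*^{|z|} .
\]
Set $\zeta_r=g$ and $\Xi_k=\sum_{z\in A_k}\zeta_z$. The $\Xi_k$ are orthogonal, $\|\Xi_k\|\le C$, and $\Xi_k=0$ for $k\ge l$. If $|w|\ge k$, only the ancestor of $w$ contributes to $\mu(\Xi_k\mid\sigma_w)$. Hence
\begin{equation}\label{flow}
\mu(\Xi_k\mid\sigma_w)=g_w\qquad(|w|\ge k).
\end{equation}

For a dyadic $L\in\{1,2,4,\dots\}$ and $i\ge0$, define
\[
\Psi_{L,i}=\sum_{k\ge0}\Big(1-\Big|\frac kL-i\Big|\Big)_+(\Xi_k-\Xi_{k+1}),
\qquad
B_{L,i}=\big\{z\in A:\big||z|-iL\big|\le4L\big\}.
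\]
The tent functions in this formula sum to one, so $\sum_i\Psi_{L,i}=g$. Summation by parts gives
\begin{equation}\label{tent}
\begin{aligned}
\Psi_{L,0}&=g-\frac1L\sum_{0<k\le L}\Xi_k,\\
\Psi_{L,i}&=\frac1L\sum_{(i-1)L<k\le iL}\Xi_k-\frac1L\sum_{iL<k\le(i+1)L}\Xi_k\qquad(i\ge1).
\end{aligned}
\end{equation}
Apart from the term $g$, these are additive functions of variance at most $C/L$. By \eqref{flow},
\begin{equation}\label{orth}
\mu(\Psi_{L,i}\mid\sigma_w)=0\qquad(|w|\ge(i+1)L).
\end{equation}

\emph{Step 2: each piece is almost local.} We claim that
\begin{equation}\label{local}
\|\mu_{B_{L,i}}\Psi_{L,i}\|^2\le\frac{C\log(2L)}{L^2}.
\end{equation}
For $i\le4$ the slab contains $r$. Then \eqref{local} is Proposition \ref{prop:second} with $m=(i+2)L$, whose last term vanishes by \eqref{orth}.

For $i\ge5$, write $\Psi=\Psi_{L,i}$ and condition on $\cF_{(i-4)L-1}$. The subtrees $T_x$ with $|x|=(i-4)L$ become independent, with admissible laws $\mu^x$. We have $\Psi=\sum_x\Psi^x$, where $\Psi^x$ collects the innovations in $T_x$ and has $\mu^x$-mean zero. Apply Proposition \ref{prop:second} to each $\Psi^x$, with $m=6L$ and no root term, and sum over $x$. This gives
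\begin{equation}\label{twoterms}
\|\mu_{B_{L,i}}\Psi\|^2\le\frac{C\log(2L)}L\|\Psi\|^2+\frac CL\sum_x\sum_{w\in T_x\cap A_{(i+2)L}}\mu\Big(\Var_{\mu^x}\big(\mu^x(\Psi^x\mid\sigma_w)\big)\Big).
\end{equation}
The first term has the required size.

For the second, fix $w$ and a centered $\phi=\phi(\sigma_w)$ with $|\phi|_2\le1$. Let $z_k$ be the ancestor of $w$ at level $k$, and let $a=z_{(i-1)L}$. Only the innovations $\zeta_{z_k}$ contribute to
\[
\omega=\mu(\Psi\phi\mid\cF_{(i-1)L}),
\]
so $\omega$ is a function of $\sigma_a$. It has mean zero by \eqref{orth}. By \eqref{tent} and \eqref{infl},
\[
\mu(|\omega|)\le\frac CL\sum_{(i-1)L<k\le(i+1)L}\|\zeta_{z_k}\|\,\theta_*^{|w|-k}\le C\theta_*^{|w|} .
\]
Using \eqref{infl} once more,
\[
|\Cov_{\mu^x}(\Psi^x,\phi)|=|K_{x^-a}\,\omega(\sigma_{x^-})|\le C\theta_*^{3L+|w|} .
\]
Each term of the double sum in \eqref{twoterms} is thus at most $Cb^{-3L-|w|}$, and the whole sum is at most $Cb^{-3L}$. This proves \eqref{local}.

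\emph{Step 3: summing over the scales.} Put $\Psi_{L,-1}=0$. The tent functions satisfy a refinement identity, which gives
\[
\Psi_{2L,i}=\tfrac12\Psi_{L,2i-1}+\Psi_{L,2i}+\tfrac12\Psi_{L,2i+1}.
\]
Let $X_{L,i}=\mu_{B_{L,i}}\Psi_{L,i}$, $X_{L,-1}=0$, and
\[
G_L=\sum_iX_{L,i},\qquad W_{L,i}=\tfrac12X_{L,2i-1}+X_{L,2i}+\tfrac12X_{L,2i+1}.
\]
Then $G_L=\sum_iW_{L,i}$. Since $B_{L,i'}\subset B_{2L,i}$ for $|i'-2i|\le1$, we also have $\mu_{B_{2L,i}}W_{L,i}=X_{2L,i}$. Finally, $G_L=0$ for $L\ge l$, because then only $i\le1$ contributes and the corresponding slabs are all of $A$. Telescoping gives
\[
g=\sum_i(I-\mu_{B_{1,i}})\Psi_{1,i}+\sum_{L<l}\sum_i(I-\mu_{B_{2L,i}})W_{L,i},
\]
where $L$ runs over dyadic values.

At scale $L$ there are at most $Cl/L$ nonzero terms. The slab $B_{2L,i}$ has at most $17L\wedge l$ levels, and each site lies in at most nine slabs of a given scale. By \eqref{slab}, \eqref{local} and the Cauchy--Schwarz inequality,
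\[
|\Cov(f,g)|\le C\sqrt{l\,\cE(f)}\,\bigg(1+\sum_{L<l}\sqrt{\frac{R(17L\wedge l)\log(2L)}{L^3}}\bigg).
\]
Taking the supremum over $g$ bounds $H(l)$. Let $Q(l)=\max_{k\le l}R(k)/k^2$, which is finite by \eqref{crude}. By \eqref{RH},
\[
\sqrt{Q(l)}\le C+C\sum_{L\text{ dyadic}}\sqrt{\frac{\log(2L)}L}\,\sqrt{Q(17L\wedge l)} .
\]
The series of coefficients converges. Choose $L_0=L_0(b,M)$ so that the terms with $L>L_0$ add up to at most $\frac12\sqrt{Q(l)}$. The remaining terms are bounded by \eqref{crude}. Hence $Q(l)\le C$, that is,
\begin{equation}\label{lsquare}
R(l)\le Cl^2 .
\end{equation}

\subsubsection{Spectral gap: the bound $C\xi^2$}

Assume $b\theta^2<1$. We use a block argument in the spirit of \cite{MSW}. Fix $L\ge1$, and put
\[
f_i=\mu(f\mid\cF_{(i+1)L-1})-\mu(f\mid\cF_{iL-1}),\qquad B_i=\{z:iL\le|z|<(i+2)L\}.
\]
Given $\cF_{iL-1}$, the subtrees rooted at level $iL$ are independent. The maximal correlation of a family of independent pairs is the largest of the individual maximal correlations \cite{Wi}. Theorem \ref{thm:decay} therefore gives
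\[
\|\mu_{B_i}f_i\|^2\le\delta\|f_i\|^2,\qquad\delta=C(b\theta^2)^{L/2}\le Ce^{-L/(2\xi)} .
\]
The function $\mu_{B_i}f_i$ is $\cF_{(i+2)L}$-measurable and has mean zero given $\cF_{iL-1}$. Consequently
\[
\|f_i\|^2=\mu\big((f-\mu_{B_i}f)f_i\big)+\mu\big((f_i+f_{i+1}+f_{i+2})\,\mu_{B_i}f_i\big),
\]
and by \eqref{slab},
\[
\|f_i\|^2\le2R(2L)\,\cE_{B_i}(f)+2\delta\big(\|f_i\|^2+\|f_{i+1}\|^2+\|f_{i+2}\|^2\big).
\]
Summing over $i$ gives $\Var f\le4R(2L)\cE(f)+6\delta\Var f$. Choose $L\asymp\xi$ so that $\delta\le1/12$. By \eqref{lsquare}, $R(l)\le8R(2L)\le C\xi^2$ for all $l$.

\subsubsection{Mixing time}

It remains to prove that $\Tmix\le ClR$ on $\T_l$, where $R=R(l+1)$ and $\theta$ is arbitrary. We follow \cite[Section 6.2]{MW}.

Start from the all plus configuration. We claim that on a tree with $k\le l+1$ levels, the density of the law at time $CkR$ has variance at most one. Suppose that this holds for $k-1$ levels, and censor the root up to time $C(k-1)R$. At that time the subtrees of the children are independent, and the density has second moment at most $2^b/\mu(\sigma_r=+)$, which is bounded. A further time $CR$ brings the variance below one. The censoring inequality completes the induction.

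The same argument applies to the all minus configuration. Hence, for $K\ge1$ and $s=(C+K)lR$, we have $\|P_s^\pm-\mu\|_{\mathrm{TV}}\le e^{-Kl}$.

For any $\eta$, the law $P_s^\eta$ lies stochastically between $P_s^-$ and $P_s^+$. Under a monotone coupling $(X,X')$ of $P^\eta_s$ and $P_s^+$, the distance $\Delta=\sum_x\|X_x-X'_x\|_1$ thus has mean at most $C|\T_l|e^{-Kl}$.

Continue both chains for a time $Kl$, updating the same sites and coupling each update optimally. Until an update fails to produce equal spins, the distance does not increase, and each update fails with probability at most $C\Delta$. If no update fails and every site is updated, the two chains agree. So they differ at the end with probability at most
\[
C|\T_l|^2Kl\,e^{-Kl}+|\T_l|e^{-Kl}.
\]
For a large constant $K$ this is at most $1/(2e)$, and therefore $\Tmix\le s+Kl\le ClR$.

\subsection{Proof of Theorem \ref{thm:mix}: lower bounds}

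Here $h=0$ and $\tau=0$. We assume $b\theta^2\le1$ in the first two parts.

\subsubsection{Spectral gap}

Following \cite{DLP}, consider
\[
f=\sum_{|z|<k}\theta_*^{|z|}S_z ,
\]
which satisfies $\cE(f)\le\beta^2k$. We claim that, for a small constant $\delta_0>0$,
\begin{equation}\label{kcube}
\langle f^2\rangle_{\T_l}\ge ck^3\qquad\text{if }1\le k\le\max\big(1,\delta_0\min(l,\xi)\big).
\end{equation}
This gives $\Trel\ge c\min(l,\xi)^2$.

The case $k=1$ is trivial. For $2\le k\le\xi$ we have $\theta^j\ge\theta_*^j/4$ for all $j\le2k$. So by \eqref{free},
\begin{equation}\label{kcubeinf}
\lim_{l'\to\infty}\langle f^2\rangle_{\T_{l'}}\ge c\sum_{|x|,|y|<k}\theta_*^{|x|+|y|+d(x,y)}\ge c\sum_{i,j<k}(1+i\wedge j)\ge ck^3 .
\end{equation}
Here we used that there are at least $cb^{i+j-a}$ pairs at depths $i,j$ whose last common ancestor has depth $a\le i\wedge j$.

Let $\mu$ be the free measure on $\T_{l'}$, with $l'>l$. If $\delta_0$ is small, Theorem \ref{thm:decay} gives $\Var(\mu(f\mid\cG_{l+1}))\le\frac12\Var f$. The coefficients of $f$ are nonnegative, so \eqref{dss} gives $\Var(f\mid\cG_{l+1})\le\langle f^2\rangle_{\T_l}$. Hence $\langle f^2\rangle_{\T_{l'}}\le2\langle f^2\rangle_{\T_l}$, and \eqref{kcube} follows.

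\subsubsection{Mixing time}

Since $\Tmix\ge\Trel\ge c$, we may assume that $l$ is large. Let $p=\lfloor l/3\rfloor$ and $k=\max(1,\lfloor\delta\min(l,\xi)\rfloor)$, with $\delta\le\delta_0/3$ small.

For each $a$ at depth $p$, choose a descendant $u$ at depth $2p$, and let $f_a$ be the copy of $f$ rooted at $u$. Then $f_a$ is increasing and $\osc f_a\le Cb^{k/2}$. Put $F=b^{-p}\sum_af_a$. Under $\mu$ it has mean zero, and by \eqref{free} its variance is at most $Cb^{k-p}$.

Start the dynamics from the all plus configuration. By monotonicity, it dominates the independent dynamics on the subtrees $T_a$ obtained by freezing the parents $a^-$ to minus. Let $P_t^a$ and $\mu^a$ be their semigroups and invariant measures. By Lemma \ref{lem:infl}, $|\mu^a(f_a)|\le Cb^{(k-p)/2}$.

Given $\sigma_{u^-}$, the law on $T_u$ has a density between $c$ and $C$ with respect to the free measure. So $\Var_{\mu^a}f_a\ge ck^3$ by \eqref{kcube}. Since $P_t^af_a$ is increasing, Jensen's inequality for the spectral measure of $f_a$ gives
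\[
P_t^af_a(+)-\mu^a(f_a)\ge\frac{\Cov_{\mu^a}(f_a,P_t^af_a)}{\osc f_a}\ge c\,b^{-k/2}e^{-Ct/k^2}.
\]
Take $t=\delta lk^2$. For the independent dynamics, $F$ then has mean at least
\[
c\,b^{-k/2}e^{-C\delta l}-Cb^{(k-p)/2}
\]
and variance at most $Cb^{k-p}$. If $\delta$ is a small enough constant, this mean exceeds $b^{(k-p)/2}$ by a factor exponentially large in $l$. Chebyshev's inequality, applied to an increasing event $\{F\ge\text{const}\}$, gives $\|P_t^+-\mu\|_{\mathrm{TV}}\ge1/2$. Thus $\Tmix\ge\delta lk^2\ge c\,l\min(l,\xi)^2$.

\subsubsection{Above the threshold}

Fix $\theta'<\theta$. By \eqref{mult} and \eqref{free}, for each $n$ there is $n'\ge n$ such that $I(x,z)\ge c\theta^n$ whenever $z$ is $n$ levels below $x$ and $|x|\le l-n'$. Chaining these bounds with \eqref{mult}, and choosing $n$ large, we get
\[
\langle S_rS_z\rangle_{\T_l}\ge c\,\theta'^{\,k}\qquad(|z|=k),
\]
where $k$ is the largest multiple of $n$ not exceeding $l-n'$. The function $f=\sum_{|z|=k}S_z$ then satisfies
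\[
\Var f\ge c\Cov(S_r,f)^2\ge c\,(b\theta')^{2k},\qquad\cE(f)\le\beta^2b^k .
\]
Hence $\Trel\ge c(b\theta'^2)^k$. Letting $l\to\infty$ and then $\theta'\uparrow\theta$ completes the proof of Theorem \ref{thm:mix}.\qed

\subsection{Proof of Proposition \ref{prop:phase}}

Rescale time to $[0,1]$. Along the curve, $\varphi$ is then fixed and $\beta$ multiplies the interaction. The constants of Lemma \ref{lem:infl} are locally uniform in $\beta$. We use standard inequalities for the finite ferromagnet of Section \ref{sec:ineq} and pass to the limit.

\emph{Monotonicity.} Consider the random-cluster representation \cite{Gr}. Each edge $e$ of the tree carries $N$ bonds, of parameter $p=1-e^{-2\beta/N}$. Let $n_e$ be the number of open ones. The two-point function between given times at $r$ and $z$ is the probability of a connection event $\mathcal C$, and
\[
\frac{\dd}{\dd\beta}\mathbb P(\mathcal C)=\frac2{Np}\sum_e\Cov(n_e,\mathbf 1_{\mathcal C}).
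\]
All the terms are nonnegative by the FKG inequality. For $e$ on $[r,z]$, the same inequality gives
\[
\Cov(n_e,\mathbf 1_{\mathcal C})\ge\Cov(\mathbf 1_{n_e>0},\mathbf 1_{\mathcal C})=\mathbb P(\mathcal C)\,\mathbb P(n_e=0)\ge e^{-2\beta}\mathbb P(\mathcal C).
\]
As $Np\le2\beta$, we obtain
\[
\log\frac{\theta(\beta')}{\theta(\beta)}\ge\int_\beta^{\beta'}\frac{e^{-2s}}s\,\dd s\qquad(\beta<\beta').
\]
So $\theta$ is strictly increasing, and tends to zero as $\beta\to0$.

\emph{Left-continuity.} By \eqref{free}, $\theta$ is locally the supremum over $l$ and $z\ne r$ of the continuous functions $(c\langle S_rS_z\rangle_{\T_l})^{1/|z|}$. It is therefore lower semicontinuous. Being increasing, it is left-continuous.

\emph{Large $\beta$.} By \eqref{infl}, $\langle\sigma_r(s)\sigma_z(s)\rangle_{\T_l}\le C\theta^{|z|}$. By Griffiths' inequalities, the left side is at least $\langle\sigma_x(s)\sigma_y(s)\rangle_e^{|z|}$, where $e=xy$ is a single edge. Thus $\theta\ge\int_0^1\langle\sigma_x(s)\sigma_y(s)\rangle_e\,\dd s$. This tends to one as $\beta\to\infty$, since $\varphi\otimes\varphi$ charges the diagonal.

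\emph{The set $\{\beta:b\theta^2<1\}$ is open.} Let $\mathsf C_l$ be the operator on $L^2(\T_l\times[0,1])$ with kernel $\langle\sigma_x(s)\sigma_y(s')\rangle_{\T_l}$. If $b\theta^2<1$, then \eqref{infl} and Schur's test with weights $\theta_*^{|x|}$ give $\sup_l\|\mathsf C_l\|<\infty$. If $b\theta^2\ge1$, the computation \eqref{kcubeinf} holds for all $k$, so this supremum is infinite.

The Lebowitz inequality \cite{Leb} states that, at zero field,
\[
\Cov(\sigma_1\sigma_2,\sigma_3\sigma_4)\le\langle\sigma_1\sigma_3\rangle\langle\sigma_2\sigma_4\rangle+\langle\sigma_1\sigma_4\rangle\langle\sigma_2\sigma_3\rangle .
\]
It gives $0\le\partial_\beta\mathsf C_l\le\mathsf C_l\mathsf A\mathsf C_l$ entrywise, where $\mathsf A$ is the adjacency operator. Hence $\|\mathsf C_l\|^{-1}$ is Lipschitz in $\beta$ with constant $b+1$, uniformly in $l$. This proves openness.

At $\beta_1=\sup\{\beta:b\theta^2<1\}\in(0,\infty)$, left-continuity gives $b\theta^2\le1$ and openness gives $b\theta^2\ge1$. By strict monotonicity there is no other such point.\qed

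\end{document}
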